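# Optimal Priority Rules, Hardness and Approximation for Malleable-Job Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *malleable job* can use any share of a resource, and its share may change while it runs. We study the offline scheduling of such jobs for minimum total weighted completion time and settle three open questions. First, when the feasible processing rates form a polymatroid and all jobs are present at time zero, some *static priority rule* is shown to be optimal. This proves the 2012 conjecture of Beaumont, Bonichon, Eyraud-Dubois and Marchal that a greedy schedule is always optimal for jobs with linear speedup and capped parallelism. Next, we determine the complexity of the unweighted problem for these jobs. It is strongly NP-hard and, unless P = NP, has no fully polynomial-time approximation scheme, even when all jobs have the same size. Last, we give an efficient polynomial-time approximation scheme that allows weights, release dates, job-dependent concave speedups and any fixed number of resources. For capped linear speedups, the best previous ratios were $3/2+\varepsilon$ without weights and $2$ with weights.

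**Index Terms.** Malleable jobs, weighted completion time, polymatroids, priority rules, approximation schemes.

## I. Introduction

Training runs, database queries and data transfers can all be accelerated by giving them more processors or bandwidth, but the gain saturates at a level that differs between jobs. A scheduler must therefore balance finishing small or important jobs early against using the resource efficiently. In this paper we assume that all job parameters are known. We ask what an optimal schedule looks like, how hard it is to find, and how well it can be approximated.

### A. Prior Work

In the most basic model, job $j$ has linear speedup on up to $\delta_j$ of the $m$ processors. When every $\delta_j=1$, McNaughton [1] showed that preemption does not reduce the total weighted completion time. The weighted problem therefore contains a classical NP-hard problem. The unweighted problem is polynomial for $m=2$ [2]. Sadykov [3] showed that a job's allocation need never decrease before the job finishes.

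Beaumont et al. [4] gave a $2$-approximation and conjectured that every instance has an optimal *greedy* schedule. Damerius, Kling and Schneider [5] obtained the ratio $3/2+\varepsilon$ for unit weights and noted that it is unknown whether this case has an efficient exact algorithm.

For nonlinear speedups, optimal schedules are known when all jobs share one speedup function and smaller jobs have larger weights. Power laws are treated in [6] and general concave functions in [7], which lists job-dependent speedups as an open problem. A stochastic version with several speedup functions is solved in the mean-field limit in [8]. In *polytope scheduling* [9], the rates obey arbitrary packing constraints, and the ratio $2+\varepsilon$ is known [10], [11]. Approximation schemes exist for ordinary, non-parallel jobs [12], but we know of none for heterogeneous malleable jobs.

Priority rules are classically optimal in queueing systems whose *performance vectors* form a polymatroid [13]. In our setting only the instantaneous rates do, and the completion-time vectors form a nonconvex set. The closest structural result is due to Jäger, Lindermayr and Zondervan [14]. They show that the optimal cost is concave in the job sizes for support-submodular rate regions, a class that includes polymatroids, and use this to analyze a non-clairvoyant algorithm. Our Lemma 2 exploits a related convexity.

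### B. Contribution and Organization

The paper has three results.

- *Optimal policy:* For every polymatroid rate region, a static priority rule is optimal (Theorem 1). This proves the conjecture of [4] and extends McNaughton's theorem.
- *Complexity:* The capped problem is strongly NP-hard with unit weights and equal sizes. It has no fully polynomial-time approximation scheme (FPTAS) unless P = NP (Theorem 2). This answers the question in [5].
- *Approximation:* With concave speedups over $d$ resources and release dates, a $(1+\varepsilon)$-approximation is computable in time $2^{O(d^2\varepsilon^{-3}\log(d/\varepsilon))}$ times a fixed polynomial (Theorem 3). This covers the job-dependent case left open in [7].

Several of our tools are borrowed. Lemma 1 is a standard uncrossing argument, and Lemma 4 starts from the mean-busy-time bound also used in [5]. The approximation scheme uses doubling [15], geometric intervals with time stretching [12], shifted blocks as in Sitters [16], and a standard merging technique for knapsack tables.

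Sections II and III give the models and problems. Sections IV, V and VI treat the optimal policy, the complexity and the approximation scheme, and Section VII concludes. Proofs are in the Appendix.

## II. System Model

There are $n$ jobs, $\mathcal J=\{1,\dots,n\}$. Job $j$ has size $v_j>0$ and weight $w_j>0$. A schedule gives each job a measurable processing rate $y_j(t)\ge0$. The completion time $C_j$ is the first time at which the integral of this rate reaches $v_j$. Rates can be changed at no cost. We write $v(S)=\sum_{j\in S}v_j$.

### A. Capped-Speedup Model

All jobs are available at time zero, and job $j$ has a cap $\delta_j\in(0,m]$. The rates must satisfy $y_j(t)\le\delta_j$ and $\sum_j y_j(t)\le m$. The *greedy schedule* for a given order inserts the jobs one by one. Until it finishes, each job takes at every instant the smaller of its cap and the capacity left by its predecessors.

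### B. Polymatroid Model

Let $f:2^{\mathcal J}\to\mathbb R_+$ be nondecreasing and submodular, with $f(\emptyset)=0$ and $f(\{j\})>0$ for all $j$. All jobs are available at time zero, and the rate vector must stay in
$$P(f)=\Big\{y\ge0:\ \sum_{j\in S}y_j\le f(S)\ \text{ for all } S\subseteq\mathcal J\Big\}.$$

### C. Concave-Speedup Model

There are $d$ divisible resources of unit capacity. Job $j$ has a release date $r_j\ge0$ and a speedup function $s_j:[0,1]^d\to\mathbb R_+$. This function is continuous, concave and nondecreasing, with $s_j(\mathbf 0)=0<s_j(\mathbf 1)$.

A schedule chooses allocations $x_j(t)\in[0,1]^d$ with $\sum_jx_j(t)\le\mathbf 1$ and $x_j(t)=\mathbf 0$ for $t<r_j$. The rate of job $j$ is then $s_j(x_j(t))$. Running times count arithmetic operations and evaluations of the $s_j$.

## III. Malleable Scheduling: Problem Formulation

The objective throughout is
$$\min\ \sum_{j\in\mathcal J}w_jC_j .$$
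We call this Problem **P1** in the capped model, **P2** in the polymatroid model and **P3** in the concave model. The infimum of the cost is denoted by $\mathrm{OPT}$.

Problem P1 is the case $f(S)=\min\{m,\sum_{j\in S}\delta_j\}$ of P2. It is also the case $d=1$, $r_j=0$, $s_j(x)=\min\{mx,\delta_j\}$ of P3. We prove the structural result for P2, the hardness for P1 and the algorithmic result for P3, so all three apply to P1.

## IV. Polymatroid Rates: Optimal Policy

In this section we relax P2 to a finite-dimensional problem and show that an optimum of the relaxation comes from a priority rule.

For an order $\pi$ of the jobs, let $S_k=\{\pi(1),\dots,\pi(k)\}$ and $S_0=\emptyset$. For $U\subseteq\mathcal J$, define
$$y^{\pi,U}_{\pi(k)}=f(U\cap S_k)-f(U\cap S_{k-1}).\tag{1}$$
The *static priority rule* $\pi$ uses the rates $y^{\pi,U}$ whenever $U$ is the set of unfinished jobs.

We use Edmonds' greedy theorem [17] in the following form. Every $y^{\pi,U}$ lies in $P(f)$, and for every vector $c\ge0$,
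$$\max_{y\in P(f)}c\cdot y=\int_0^\infty f(\{j:c_j>t\})\,dt .$$

### A. Tight Sets

For $C\ge0$ and $S\subseteq\mathcal J$, let
$$\Phi_S(C)=\int_0^\infty f(\{j\in S:C_j>t\})\,dt=\max_{y\in P(f)}\sum_{j\in S}C_jy_j.\tag{2}$$
In a schedule with completion times $C$, the unfinished jobs of $S$ are processed at a total rate no larger than the integrand. Hence P2 is relaxed by
$$\min_{C\ge0}\ w\cdot C\qquad\text{s.t.}\quad\Phi_S(C)\ge v(S),\quad S\subseteq\mathcal J.\tag{P4}$$
A set $S$ is *tight* if its constraint holds with equality. We call $f$ *strictly submodular* if the submodular inequality is strict for every two sets neither of which contains the other.

**Lemma 1.** If $f$ is strictly submodular, the tight sets of any feasible point of P4 form a chain.

Each constraint of P4 asks a convex function to be *large*, so P4 is not a convex program. This feature forces many constraints to be tight at some optimum.

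**Lemma 2.** If $f$ is strictly submodular, there are an optimal solution of P4 and an order $\pi$ for which $S_1,\dots,S_n$ are all tight.

The two lemmas are proved in Appendices A and B.

### B. Optimal Scheduling Policy

A perturbation removes the strictness assumption.

**Theorem 1 (Optimality of Static Priorities).** Every instance of Problem P2 is solved optimally by some static priority rule.

*Proof:* See Appendix C.

**Remark 1 (Nonlinear Speedups).** Serving jobs strictly by priority can be suboptimal in P3. For two unit jobs with unit weights and $s_j(x)=\sqrt x$, it costs $3$, whereas equal sharing costs $2\sqrt2$.

### C. Special Cases

*1) Capped Speedups:* For $f(S)=\min\{m,\sum_{j\in S}\delta_j\}$, formula (1) gives each unfinished job the smaller of its cap and the capacity left by higher priorities. This is the greedy schedule.

**Corollary 1 (Conjecture of [4]).** Every instance of Problem P1 has an optimal schedule that is greedy.

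If $m$ and the caps are integers, this schedule uses integral allocations. If all caps equal $1$, it is nonpreemptive, which recovers [1].

*2) Uniformly Related Machines:* Let $f(S)$ be the total speed of the $|S|$ fastest machines, or of all machines if there are fewer. By Theorem 1, some optimal preemptive schedule follows one fixed order. It always runs the $k$-th unfinished job of that order on the $k$-th fastest machine, when that machine exists.

## V. Capped Speedups: Complexity

By Corollary 1, solving P1 amounts to choosing an order. We now show that this choice is hard even when the jobs differ only in their caps.

### A. Reduction

An instance of 3-Partition consists of positive integers $a_1,\dots,a_{3N}$ with sum $N\sigma$. It asks for a partition into $N$ triples, each of sum $\sigma$. The problem is strongly NP-complete [18].

Put $e_j=3a_j-\sigma$, so that $\sum_je_j=0$ and the goal is a partition into triples whose $e$-values sum to zero. Let $A=\max\{1,\max_j|e_j|\}$ and $D=10^5N^5A^2$. We create $3N$ jobs with
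$$m=3D,\qquad v_j=D,\qquad w_j=1,\qquad\delta_j=D+e_j.$$
Define also
$$\gamma=\frac AD,\qquad\Lambda=\frac{3N(N+1)}2,\qquad\Gamma=\frac1{800N^2D}.$$
At its full rate, job $j$ takes time $p_j=D/\delta_j$. Since $|e_j|/D\le\gamma\le1/2$,
$$1-\frac{e_j}D\le p_j\le1-\frac{e_j}D+2\gamma^2.\tag{3}$$

The jobs have almost the same shape, so a good schedule runs them three at a time. Differences in their durations cost only order $1/D^2$, while a mismatch between three caps and $m$ costs order $1/D$. The next two lemmas, proved in Appendices D and E, make this precise.

**Lemma 3.** If the required partition exists, some schedule with integral allocations has $\sum_jC_j\le\Lambda+\Gamma$.

**Lemma 4.** If some schedule has $\sum_jC_j\le\Lambda+2\Gamma$, the required partition exists.

### B. Hardness Result

**Theorem 2 (Hardness with Unit Weights).** Problem P1 with unit weights, equal sizes and integer data is strongly NP-hard. It has no FPTAS unless P = NP. Both claims hold whether or not allocations must be integral.

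*Proof:* The data, $\Lambda$ and $1/\Gamma$ are polynomially bounded in $N$ and $A$. By Lemmas 3 and 4, any algorithm with ratio $1+\Gamma/(\Lambda+\Gamma)$ decides 3-Partition. ∎

## VI. Concave Speedups: Approximation Scheme

In this section, a rough schedule is first used to split the jobs into blocks. Each block is then solved separately on a number of time intervals that does not depend on $n$.

One operation is used repeatedly. *Dilating* a schedule by $\alpha\ge1$ replaces $x_j(t)$ by $x_j(t/\alpha)/\alpha$. This divides the resource usage by $\alpha$ and respects the release dates. Concavity gives $s_j(x/\alpha)\ge s_j(x)/\alpha$, so a job that finished at $C_j$ now finishes by $\alpha C_j$.

### A. Baseline Schedule

**Algorithm 1: Baseline for Problem P3.**

- **Step 1** [Initialize]: Set $T=\min_jv_j/s_j(\mathbf 1)$.
- **Step 2** [Select]: Call $j$ *eligible* if $r_j\le T$ and $Ts_j(\mathbf 1)\ge v_j$. For such $j$, let $a_j$ be the least positive multiple of $1/n$ with $Ts_j(a_j\mathbf 1)\ge v_j$. Sort the eligible jobs by nonincreasing $w_j/a_j$. Select the shortest prefix with $\sum a_j\ge d+1$, or all eligible jobs if there is no such prefix.
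- **Step 3** [Serve]: During $[(d+2)T,\,2(d+2)T)$, give each selected job the fraction $a_j/(d+2)$ of every resource. If $j$ is selected for the first time, set $B_j=2(d+2)T$.
- **Step 4** [Repeat]: If some job has never been selected, double $T$ and return to Step 2.

**Lemma 5.** Let $\rho=4(d+2)$. Algorithm 1 runs in polynomial time and gives a feasible schedule that finishes each job $j$ by $B_j$. Moreover, $\sum_jw_jB_j\le\rho\,\mathrm{OPT}$.

The proof is in Appendix F.

### B. Blocks and Plans

Fix a rational $\varepsilon\in(0,1/4]$ and let $q=\lceil32\rho/\varepsilon^2\rceil$. For an offset $u\in\{0,\dots,q-1\}$ and $b\in\mathbb Z$, put $L_b=2^{bq+u}$. *Block* $b$ consists of the jobs with $L_b\le B_j<L_{b+1}$. For such a job, write $L(j)=L_b$.

The time grid of block $b$ is
$$\lambda=\varepsilon L_b/\rho,\qquad t_0=0,\qquad t_k=(1+\varepsilon)t_{k-1}+\lambda .$$
Its interval lengths $\ell_k=t_k-t_{k-1}=\lambda(1+\varepsilon)^{k-1}$ are increasing. Let $K$ be the least index with $t_{K-1}\ge2L_{b+1}/\varepsilon$. Since $t_k=L_b((1+\varepsilon)^k-1)/\rho$, the index $K$ is the same for all blocks. The recursion and the minimality of $K$ give
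$$K=O(d/\varepsilon^3),\qquad t_K\le4L_{b+1}/\varepsilon.\tag{4}$$

A *plan* for job $j$ is a sequence $z=(z_1,\dots,z_K)$ in $[0,1]^d$, where $z_k$ is the allocation on $[t_{k-1},t_k)$. It must satisfy two conditions:

1. $z_k=\mathbf 0$ whenever $t_{k-1}<r_j$.
2. $\sum_k\ell_ks_j(z_k)\ge v_j$.

Let $\operatorname{end}_j(z)$ be the first $t_k$ at which the partial sum in condition 2 reaches $v_j$. A family of plans, one for each job of the block, has *cost* $\sum_jw_j\operatorname{end}_j(z_j)$. Its *load* is the largest entry of $\sum_jz_j\in\mathbb R^{dK}$.

**Lemma 6.** Take any feasible schedule, with completion times $C_j$. Every block has a family of plans with load at most $1$ and
$$\operatorname{end}_j(z_j)\le(1+\varepsilon)^3C_j+3\varepsilon B_j/\rho .$$

Now let $h=\lceil\log_2n\rceil$, $\eta=\varepsilon/(h+1)$ and $\kappa=(1+\varepsilon)(1+\eta)^{h+1}$. Then $\kappa\le e^{2\varepsilon}<2$.

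**Lemma 7.** For each block, one can compute a family of plans with load at most $\kappa$ that costs no more than any family with load at most $1$. The time is $n\,(\varepsilon^{-1}\log(n/\varepsilon))^{O(dK)}$.

The two lemmas are proved in Appendices G and H.

### C. Near-Optimal Scheduling Policy

**Algorithm 2: Approximation Scheme for Problem P3.**

- **Step 1** [Form blocks]: Run Algorithm 1 and choose the offset $u$ that minimizes $\sum_jw_jL(j)$.
- **Step 2** [Solve blocks]: Apply Lemma 7 to each nonempty block and dilate the result by $\kappa$.
- **Step 3** [Concatenate]: Run these block schedules one after another in increasing order of $b$.

**Theorem 3 (Efficient Approximation Scheme).** Algorithm 2 returns a feasible schedule for Problem P3 of cost at most $e^{9\varepsilon}\,\mathrm{OPT}$. Its running time is $2^{O(d^2\varepsilon^{-3}\log(d/\varepsilon))}$ times a fixed polynomial in the input size.

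*Proof:* See Appendix I.

Rescaling $\varepsilon$ gives the ratio $1+\varepsilon$. By Theorem 2, the dependence on $1/\varepsilon$ cannot be polynomial unless P = NP.

**Remark 2 (Whole Processors).** Suppose that $d=1$, there are $m$ processors, and each speedup is interpolated linearly between integer processor counts. In an interval where job $j$ holds $x_j$ processors, dedicate $\lfloor x_j\rfloor$ of them to it and place the fractional parts by the wrap-around rule [1]. Each job does the same work by the end of the interval. The analysis uses only interval endpoints, so the guarantee also holds for integral allocations.

**Remark 3 (Several Resources).** Polytope scheduling with $d$ constraints $\sum_jb_{ij}y_j\le1$ is the case $s_j(x)=\min_{i:\,b_{ij}>0}x_i/b_{ij}$. For fixed $d$, Theorem 3 therefore improves the ratio $2+\varepsilon$ of [10], [11] to $1+\varepsilon$.

## VII. Conclusion

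For malleable jobs with capped linear speedup, a greedy schedule is always optimal, finding the best one is strongly NP-hard even without weights, and the problem has an efficient approximation scheme but no FPTAS unless P = NP. The first fact extends to all polymatroids, and the scheme extends to concave speedups over a fixed number of resources. Our reduction does not settle the unweighted problem for a fixed number $m\ge3$ of processors, or when all caps are at least $m/2$.

## Appendix

### A. Proof of Lemma 1

The singleton constraints give $C_j\ge v_j/f(\{j\})>0$. Suppose that $S$ and $S'$ are tight and neither contains the other. Let $U(t)=\{j:C_j>t\}$, and apply submodularity to $S\cap U(t)$ and $S'\cap U(t)$. The inequality is strict for $t<\min_jC_j$, because then $U(t)=\mathcal J$. Integrating over $t$ gives
$$v(S)+v(S')=\Phi_S(C)+\Phi_{S'}(C)>\Phi_{S\cup S'}(C)+\Phi_{S\cap S'}(C)\ge v(S\cup S')+v(S\cap S').$$
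The two ends are equal, a contradiction. ∎

### B. Proof of Lemma 2

The feasible set of P4 is closed and nonempty, and $w>0$. Hence the optimal solutions form a nonempty compact set. Choose one, $C$, of maximum Euclidean norm.

Suppose that $C$ has fewer than $n$ nonempty tight sets. For each such set $S$, let $y^S$ attain the maximum in (2). There is a vector $\Delta\ne0$ with $\sum_{j\in S}\Delta_jy^S_j=0$ for all these $S$.

For small $\theta>0$, both vectors $C\pm\theta\Delta$ are positive, and by continuity they satisfy the non-tight constraints. For a tight set $S$, formula (2) gives
$$\Phi_S(C\pm\theta\Delta)\ge\sum_{j\in S}(C_j\pm\theta\Delta_j)y^S_j=v(S).$$
Both vectors are therefore feasible. Their midpoint is optimal, so both are optimal. One of them has a larger norm than $C$, a contradiction.

Thus there are at least $n$ nonempty tight sets. By Lemma 1 they form a chain, so their sizes are $1,\dots,n$. This chain defines $\pi$. ∎

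### C. Proof of Theorem 1

For $\xi>0$, let $f_\xi(S)=f(S)+\xi(1-2^{-|S|})$. This function is nondecreasing. It is strictly submodular because $k\mapsto1-2^{-k}$ is strictly concave.

Since $f_\xi\ge f$, the completion times of every schedule for $f$ are feasible for P4 with $f_\xi$. Lemma 2 therefore gives a vector $C^\xi$ with $w\cdot C^\xi\le\mathrm{OPT}$, together with an order whose prefixes are tight for $f_\xi$.

The vectors $C^\xi$ are bounded. Choose a sequence $\xi\to0$ along which the order is a fixed $\pi$ and $C^\xi\to C$. Replacing $f$ by $f_\xi$ changes $\Phi_S(C^\xi)$ by at most $\xi\max_jC^\xi_j$. In the limit,
$$w\cdot C\le\mathrm{OPT},\qquad\Phi_{S_k}(C)=v(S_k)\quad(k=1,\dots,n).$$

Let $U(t)=\{j:C_j>t\}$, and use the rates $y^{\pi,U(t)}\in P(f)$ at time $t$. By (1) and (2), job $\pi(k)$ receives total work
$$\Phi_{S_k}(C)-\Phi_{S_{k-1}}(C)=v_{\pi(k)},$$
and it receives none after $C_{\pi(k)}$. So every job $j$ finishes by $C_j$, and the schedule is optimal.

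No job finishes before $C_j$, since the cost would then be below $\mathrm{OPT}$. Hence $U(t)$ is exactly the set of unfinished jobs, and the schedule is the static priority rule $\pi$. ∎

### D. Proof of Lemma 3

Number the zero-sum triples $1,\dots,N$. Form three *lanes*, each containing one job from every triple. Each lane runs its jobs back to back from time zero, in the order of the triples. Let $\theta=2N\gamma<1/2$. A running job $j$ uses $D-A$ processors at times within $\theta$ of an integer, and $\delta_j$ processors at all other times.

*Feasibility.* The caps are respected. All rates lie in $[D-A,D+A]$, so the duration $\tau_j$ of each job lies in $[1-2\gamma,1+2\gamma]$. The $k$-th job of a lane therefore starts within $\theta$ of $k-1$ and ends within $\theta$ of $k$.

During $(k-1+\theta,\,k-\theta)$, exactly the jobs of triple $k$ run, and they use $3D=m$ processors. At all other times the usage is at most $3(D-A)$.

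*Cost.* A job is slowed for a total time of at most $4\theta$, by at most $2A$ processors. Thus $\delta_j\tau_j\le D+8A\theta$, that is,
$$\tau_j\le p_j(1+16N\gamma^2).$$
By (3), the values $p_j$ of a zero-sum triple add up to at most $3+6\gamma^2\le4$. Its durations therefore add up to at most $3+70N\gamma^2$.

The three completion times of triple $k$ add up to the total duration of triples $1,\dots,k$. Hence
$$\sum_jC_j\le(3+70N\gamma^2)\frac{N(N+1)}2\le\Lambda+70N^3\gamma^2=\Lambda+\frac{7\cdot10^{-4}}{N^2D}\le\Lambda+\Gamma.\qquad∎$$

### E. Proof of Lemma 4

Associate with job $j$ the interval $I_j=[C_j-p_j,\,C_j)$, which lies in $[0,\infty)$. Define
$$V_j(t)=\delta_j\,|I_j\cap[0,t]|,\qquad G(t)=m\min\{t,N\}-\sum_jV_j(t).$$

Job $j$ never runs faster than $\delta_j$, so it has received at least $V_j(t)$ work by time $t$. The total work done by then is at most $\min\{mt,3ND\}=m\min\{t,N\}$. Hence $G\ge0$.

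Next, $\int_0^\infty(D-V_j)\,dt=D(C_j-p_j/2)$, and $\sum_jp_j\ge3N$ by (3). Therefore
$$\int_0^\infty G\,dt=D\Big(\sum_jC_j-\frac12\sum_jp_j-\frac{3N^2}2\Big)\le D\Big(\sum_jC_j-\Lambda\Big)\le\frac1{400N^2}.$$

Call a time $t\in[0,N)$ *good* if $\sum_{j:\,t\in I_j}\delta_j=m$. The endpoints of the $I_j$ cut $[0,N)$ into at most $7N$ pieces, and this sum is constant on each piece.

On a piece that is not good, $G$ is linear with a nonzero integer slope. Since $G\ge0$, such a piece of length $\ell$ contributes at least $\ell^2/2$ to the integral, so $\ell<1/(14N)$. The times that are not good therefore have measure less than $1/2$.

For $\phi\in[0,1)$, consider the sample times $\phi,\phi+1,\dots,\phi+N-1$. The values of $\phi$ for which some sample is not good have measure less than $1/2$. Since $p_j\le1+2\gamma$, the values for which a given $I_j$ contains two samples have measure at most $2\gamma$. As $6N\gamma<1/2$, some $\phi$ makes all samples good and puts at most one sample in each $I_j$.

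At each sample, the jobs whose intervals contain it satisfy $\sum(D+e_j)=3D$. Because $D>4A$, there are exactly three such jobs, and their $e$-values sum to zero. These $N$ triples are disjoint, so they form the required partition. ∎

### F. Proof of Lemma 5

*Feasibility.* Each $a_j\le1$, so the selected jobs have $\sum a_j\le d+2$. The intervals of different rounds are disjoint, and each starts after the release dates of its selected jobs. By concavity, a selected job receives work at least
$$(d+2)T\,s_j\big(a_j\mathbf 1/(d+2)\big)\ge Ts_j(a_j\mathbf 1)\ge v_j.$$

*One round.* Suppose that some schedule finishes a set $F$ by time $T$. Let $\bar x_j$ be the average allocation of $j\in F$ over $[0,T]$. Jensen's inequality gives $Ts_j(\bar x_j)\ge v_j$. Thus $j$ is eligible and $a_j\le\|\bar x_j\|_\infty+1/n$.

Since $\sum_j\|\bar x_j\|_1\le d$, we get $\sum_{j\in F}a_j\le d+1$. The selected prefix consists either of all eligible jobs or of jobs with the largest ratios $w_j/a_j$ and $\sum a_j\ge d+1$. In both cases its weight is at least that of $F$.

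Once $T\ge\max_jr_j+\sum_jv_j/s_j(\mathbf 1)$, we may take $F=\mathcal J$, and all jobs are selected. So the number of rounds is polynomial.

*Cost.* Let $W(t)$ be the unfinished weight at time $t$ in an arbitrary schedule, and let $W_B(t)=\sum_{j:B_j>t}w_j$. If $T$ is the value of a round and $2(d+2)T\le t<4(d+2)T$, then
$$W_B(t)\le W(T)\le W(t/\rho).$$
For $t$ below the first of these ranges, no job can finish by $t/\rho$, so again $W_B(t)\le W(t/\rho)$. Beyond the last range, $W_B(t)=0$. Integrating over $t$ gives $\sum_jw_jB_j\le\rho\sum_jw_jC_j$. ∎

### G. Proof of Lemma 6

Dilate the given schedule by $1+\varepsilon$ and the baseline schedule by $(1+\varepsilon)/\varepsilon$, and add the two allocations. The total usage is at most $\frac1{1+\varepsilon}+\frac\varepsilon{1+\varepsilon}=1$. Since $s_j$ is nondecreasing, job $j$ finishes in the combined schedule at a time
$$C_j'\le\min\{(1+\varepsilon)C_j,\ (1+\varepsilon)B_j/\varepsilon\}.$$
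For a job in block $b$, this is at most $2L_{b+1}/\varepsilon\le t_{K-1}$.

Set $z_{j,1}=\mathbf 0$. For $1\le k\le K-1$, let $z_{j,k+1}$ be the average combined allocation of job $j$ over $[t_{k-1},t_k)$. The load is at most $1$. If $t_k<r_j$, this average is zero, so the release condition holds.

By Jensen's inequality and $\ell_{k+1}\ge\ell_k$, the plan does at least as much work in interval $k+1$ as the combined schedule does in interval $k$. If $t_{k-1}<C_j'\le t_k$, then $k\le K-1$ and
$$\operatorname{end}_j(z_j)\le t_{k+1}=(1+\varepsilon)^2t_{k-1}+(2+\varepsilon)\lambda\le(1+\varepsilon)^3C_j+3\varepsilon B_j/\rho,$$
where the last step uses $\lambda\le\varepsilon B_j/\rho$. ∎

### H. Proof of Lemma 7

Let $\mathcal G$ consist of $0$ and the integer powers of $1+\eta$ in $[\varepsilon/(2n),\kappa]$. Then $1\in\mathcal G$ and $|\mathcal G|=O(\varepsilon^{-1}\log^2(n/\varepsilon))$.

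Place the jobs of the block at the leaves of a binary tree of height at most $h$. Each node has a table indexed by *labels* in $\mathcal G^{dK}$, built as follows.

- A leaf stores every plan of its job with entries in $\mathcal G\cap[0,1]$. The label is the plan itself.
- An internal node considers all pairs of entries from its two children. It adds their costs and labels, and rounds each positive coordinate up to a power of $1+\eta$. It discards labels with a coordinate above $\kappa$ and keeps the cheapest entry for each remaining label.

Return the cheapest entry at the root. A label bounds the sum of its plans from above, so the returned family has load at most $\kappa$. The time is $n|\mathcal G|^{O(dK)}$.

Now take any family with load at most $1$, and round its entries up to $\mathcal G$. Zeros stay zero, and an entry $z$ becomes at most $\min\{1,(1+\eta)z+\varepsilon/n\}$. The results are plans that end no later than before. Their sum is at most $1+\eta+\varepsilon$ in every coordinate.

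Each level of the tree loses a further factor of at most $1+\eta$. Every label generated from these plans is therefore at most
$$(1+\eta)^h(1+\eta+\varepsilon)\le\kappa$$
in each coordinate, and none is discarded. By induction up the tree, each node stores under that label an entry costing no more than the corresponding plans. The claim follows at the root. ∎

### I. Proof of Theorem 3

After dilation by $\kappa$, each block schedule respects the capacities and release dates. Delaying it preserves both, so the concatenation is feasible.

*Cost within blocks.* Apply Lemmas 6 and 7 to schedules whose cost tends to $\mathrm{OPT}$, and then use Lemma 5. Before concatenation, the total cost is at most
$$\kappa\Big((1+\varepsilon)^3\,\mathrm{OPT}+\frac{3\varepsilon}\rho\sum_jw_jB_j\Big)\le\kappa\big((1+\varepsilon)^3+3\varepsilon\big)\mathrm{OPT}\le e^{8\varepsilon}\,\mathrm{OPT}.$$

*Cost of concatenation.* By (4) and $\kappa<2$, block $b$ lasts at most $8L_{b+1}/\varepsilon$. Summing a geometric series, the blocks preceding that of job $j$ delay it by at most $16L(j)/\varepsilon$.

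As $u$ ranges over its $q$ values, $L(j)$ takes each of the values $2^{\lfloor\log_2B_j\rfloor-i}$, $0\le i<q$, exactly once. Its average is thus at most $2B_j/q$. For the offset chosen in Step 1, the added cost is at most
$$\frac{16}\varepsilon\cdot\frac2q\sum_jw_jB_j\le\frac{32\rho}{\varepsilon q}\,\mathrm{OPT}\le\varepsilon\,\mathrm{OPT}.$$
The total cost is at most $(e^{8\varepsilon}+\varepsilon)\mathrm{OPT}\le e^{9\varepsilon}\mathrm{OPT}$.

*Running time.* There are at most $n$ nonempty blocks, and $dK=O(d^2/\varepsilon^3)$. For $x\ge1$ we have $(\ln x)^k\le k!\,x$. Applying this with $x=n/\varepsilon$ and $k=O(dK)$ bounds the time in Lemma 7 by $2^{O(d^2\varepsilon^{-3}\log(d/\varepsilon))}n^2$. The remaining steps are polynomial. ∎
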